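\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\pk}{\prec_{\cK}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Axiomatizing Abstract Elementary Classes\\ by Counting Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Shelah and Villaveces that an abstract
elementary class (a.e.c.) is the class of models of an infinitary sentence in
its own vocabulary $\tau$. The pigeonhole principle replaces their partition
theorem on well-founded trees. If $|\tau|$ and the LST number are at most
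$\kappa$, our sentence lies in $\LL_{(2^\kappa)^+,\kappa^+}(\tau)$, where theirs
lies in $\LL_{\beth_2(\kappa)^{+++},\kappa^+}(\tau)$. The same argument defines
the strong submodel relation. We also show that the new bound is optimal.
\end{abstract}

\section*{Introduction}

Let $\cK$ be an a.e.c.\ in a vocabulary $\tau$, and let
$\kappa=LST(\cK)+|\tau|$. This note has two aims:
\begin{itemize}
\item to axiomatize $\cK$ in $\tau$, using only the a.e.c.\ axioms and the fact
that there are at most $2^\kappa$ structures of size $\le\kappa$ up to
isomorphism;
\item to read off from that proof a syntactic criterion for $M_1\pk M_2$.
\end{itemize}

Shelah's Presentation Theorem~\cite{Sh88} describes $\cK$ as a class of reducts,
so it needs a larger vocabulary. Working in $\tau$ itself, Kueker~\cite{Ku}
showed that $\cK$ is closed under $\LL_{\infty,\kappa^+}$-equivalence. Shelah
and Villaveces~\cite{SV} proved that $\cK$ is defined by a single sentence of
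$\LL_{\beth_2(\kappa)^{+++},\kappa^+}(\tau)$. Their proof uses a canonical tree
of models and a partition theorem of Komj\'ath and Shelah~\cite{KS}.
Leung~\cite{Le} avoided both, and needed only conjunctions and disjunctions of
size at most $2^\kappa$. His sentence, however, uses a game quantifier of length
$\omega\cdot\omega$, which takes it outside $\LL_{\infty,\kappa^+}$.

We keep the outline of~\cite{SV}. Small submodels of a structure are graded by
an ordinal, which measures how long they can go on being strongly extended so as
to cover prescribed sets. Two nested submodels of high grade are shown to be
strongly nested by interleaving two chains above them, and the structure is then
a directed union. The grading, the interleaving and the directed union all come
from~\cite{SV}; the last two also appear in~\cite{Le}.

What changes is the way the two infinite chains are found. An ordinal grade
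drops at each extension, so it directly yields only finite chains.
In~\cite{SV} a tree of such finite chains is built inside one structure and then
made homogeneous. Our idea is to \emph{let the ambient structure change at every
step}. We ask only which pairs $A\subseteq B$ have grade $\gamma$ in \emph{some}
structure. There are at most $2^\kappa$ types of pairs, so for some $\delta$ the
answer is the same at $\delta$ and at $\delta+1$. From then on, extending costs
nothing. This is a closure-ordinal argument of the kind familiar from Scott's
analysis~\cite{Sc}.

We obtain the following.

\begin{theorem*}[Theorem~\ref{main}]
\textbf{(Axiomatization.)} $\cK$ is the class of models of a sentence of
$\LL_{(2^\kappa)^+,\kappa^+}(\tau)$, and so of a sentence of
$\LL_{\beth_2(\kappa)^{+++},\kappa^+}(\tau)$.
\end{theorem*}

\begin{theorem*}[Theorem~\ref{TV}]
\textbf{(A Tarski--Vaught criterion.)} There is a formula $\varphi(\bar x)$ of
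$\LL_{(2^\kappa)^+,\kappa^+}(\tau)$ such that, for $\tau$-structures
$M_1\subseteq M_2$, we have $M_1\pk M_2$ exactly when each subset of $M_1$ of
size $\le\kappa$ is covered by a tuple from $M_1$ that satisfies $\varphi$ in
$M_2$.
\end{theorem*}

The whole proof of the first theorem is in Sections~\ref{sec:good}
and~\ref{sec:main}. Section~\ref{sec:least} is a complement on which nothing
else depends. It takes up the question, raised at the end of~\cite{SV}, of the
least logic that captures a.e.c.'s.

\section{Good submodels and their formulas}\label{sec:good}

Fix $\cK$, $\tau$ and $\kappa$ as above. As usual, $\tau$ is finitary, $\kappa$
is infinite and structures are nonempty. A set or structure is \emph{small} if
its size is at most $\kappa$. Recall that $\pk$ is a partial order on $\cK$
refining the substructure relation $\subseteq$, that $\cK$ and $\pk$ are
invariant under isomorphism, and that the following hold.
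\begin{itemize}
\item \emph{Coherence.} If $A\subseteq B$, $A\pk N$ and $B\pk N$, then $A\pk B$.
\item \emph{LST.} Each small subset of a model $M\in\cK$ lies in a small
$A\pk M$.
\item \emph{Chains.} The union of a well-ordered $\pk$-chain is in $\cK$, and is
the least upper bound of the chain under $\pk$.
\end{itemize}
We also use the standard extension of the last axiom to directed families
(see~\cite[Fact~2.4]{Le}).

\begin{fact}\label{directed}
If $\cD\subseteq\cK$ is a nonempty $\pk$-directed set, then $\bigcup\cD$ is in
$\cK$ and is the least upper bound of $\cD$ under $\pk$.
\end{fact}

\begin{proof}
Induct on $|\cD|$. A countable $\cD$ has a cofinal increasing sequence. An
uncountable $\cD$ is the union of a well-ordered chain of directed subsets of
smaller size, whose unions form a $\pk$-chain by the induction hypothesis. In
both cases apply the chain axiom.
\end{proof}

\subsection{The good submodels of a structure}

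\begin{definition}\label{good}
Let $M$ be any $\tau$-structure. By recursion on the ordinal $\gamma$, let
$\cG_\gamma(M)$ be the set of small $A\subseteq M$ with $A\in\cK$ such that
\begin{quote}
for every $\beta<\gamma$ and every small subset $X$ of $M$, there is
$C\in\cG_\beta(M)$ with $A\pk C$ and $X\subseteq C$.
\end{quote}
We call its members the \emph{$\gamma$-good} submodels of $M$.
\end{definition}

It is immediate that $\cG_\gamma(M)$ decreases as $\gamma$ grows, and that
isomorphisms preserve $\gamma$-goodness.

\subsection{Formulas expressing goodness}

All tuples in Sections~\ref{sec:good}--\ref{sec:TV} have length $\kappa$. A
tuple \emph{enumerates} $A$ if its range is the universe of $A$; repetitions are
allowed.

Whenever $\bar a,\bar b$ enumerate models $A\pk B$, form the conjunction of the
atomic and negated atomic formulas in $\bar x,\bar y$ that $\bar a,\bar b$
satisfy in $B$. There are only $\kappa$ atomic formulas in these variables, so
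at most $2^\kappa$ conjunctions arise. Let $\sigma(\bar x,\bar y)$ be their
disjunction. By invariance under isomorphism, in any $\tau$-structure
$\sigma[\bar a,\bar b]$ holds exactly when $\bar a,\bar b$ enumerate
substructures $A,B$ with $A\pk B$.

For $\gamma<(2^\kappa)^+$ define, renaming bound variables as needed,
\[
\varphi_\gamma(\bar x):=\sigma(\bar x,\bar x)\wedge
\bigwedge_{\beta<\gamma}\forall\bar z\,\exists\bar y
\Big[\varphi_\beta(\bar y)\wedge\sigma(\bar x,\bar y)\wedge
\bigwedge_{i<\kappa}\bigvee_{j<\kappa}z_i=y_j\Big].
\]
This transcribes Definition~\ref{good}. So, by induction on $\gamma$, the
formula $\varphi_\gamma$ belongs to $\LL_{(2^\kappa)^+,\kappa^+}(\tau)$, and
\begin{equation}\label{meaning}
M\models\varphi_\gamma[\bar a]\iff
\bar a\text{ enumerates a member of }\cG_\gamma(M).
\end{equation}

\section{Characterizing $\cK$ by one sentence}\label{sec:main}

\begin{theorem}\label{main}
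For some $\delta<(2^\kappa)^+$, the models of the
$\LL_{(2^\kappa)^+,\kappa^+}(\tau)$-sentence
$\exists\bar x\,\varphi_{\delta+1}(\bar x)$ are exactly the members of $\cK$.
\end{theorem}

We prove one claim for each direction.

\begin{claim}\label{easy}
If $A\pk M$ and $A$ is small, then $A\in\cG_\gamma(M)$ for every $\gamma$.
\end{claim}

\begin{proof}
Induct on $\gamma$. Given $\beta<\gamma$ and a small $X\subseteq M$, use LST to
find a small $C\pk M$ containing $A\cup X$. Then $A\pk C$ by coherence, and
$C\in\cG_\beta(M)$ by the induction hypothesis.
\end{proof}

The next claim does the work of the partition theorem.

\begin{claim}\label{key}
There is $\delta<(2^\kappa)^+$ such that, for every $\tau$-structure $M$ and all
$A,B\in\cG_\delta(M)$, if $A\subseteq B$ then $A\pk B$.
\end{claim}

\begin{proof}
Let
\[
\cP_\gamma:=\{(A,B)\mid A\subseteq B\text{ and }A,B\in\cG_\gamma(M)
\text{ for some $\tau$-structure }M\}.
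\]
These classes decrease with $\gamma$. They are closed under isomorphism of
pairs, since an isomorphism defined on $B$ extends to one from $M$ onto a copy
of $M$. A pair amounts to a small $\tau$-structure with a distinguished subset,
so there are at most $2^\kappa$ pairs up to isomorphism. Hence
\[
\cP_\delta=\cP_{\delta+1}\quad\text{for some }\delta<(2^\kappa)^+.
\]
For this $\delta$ we have:
\begin{equation}\label{step}
\text{if $(A,B)\in\cP_\delta$, there is $C$ with $(B,C)\in\cP_\delta$ and
$A\pk C$.}
\end{equation}
Indeed, $(A,B)\in\cP_{\delta+1}$, so $A,B\in\cG_{\delta+1}(M')$ for some $M'$.
Definition~\ref{good}, applied to $A$ with $X=B$, gives $C\in\cG_\delta(M')$
with $A\pk C$ and $B\subseteq C$. Since also $B\in\cG_\delta(M')$, we get
$(B,C)\in\cP_\delta$.

Now take any $(A_0,A_1)\in\cP_\delta$. Applying \eqref{step} repeatedly, we
obtain
\[
A_0\subseteq A_1\subseteq A_2\subseteq\cdots\qquad\text{with }
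A_n\pk A_{n+2}\text{ for all }n.
\]
The even terms and the odd terms form two $\pk$-chains with the same union $N$.
Thus $A_0\pk N$ and $A_1\pk N$, and coherence gives $A_0\pk A_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\delta$ from Claim~\ref{key}. By \eqref{meaning}, the sentence holds in
$M$ exactly when $\cG_{\delta+1}(M)\neq\emptyset$. If $M\in\cK$, this is so by
LST and Claim~\ref{easy}.

Conversely, suppose $\cG_{\delta+1}(M)\neq\emptyset$. By Definition~\ref{good},
every small subset of $M$ lies in a member of $\cG_\delta(M)$. So
$\cG_\delta(M)$ is $\subseteq$-directed with union $M$. By Claim~\ref{key} it is
$\pk$-directed, and Fact~\ref{directed} gives $M\in\cK$.
\end{proof}

\section{Defining the strong submodel relation}\label{sec:TV}

Keep $\delta$ as above. We get a criterion like that
of~\cite[Theorem~3.1]{SV}, in the smaller logic.

\begin{theorem}\label{TV}
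For $\tau$-structures $M_1\subseteq M_2$, the following are equivalent:
\begin{enumerate}
\item[(A)] $M_1,M_2\in\cK$ and $M_1\pk M_2$;
\item[(B)] every small subset of $M_1$ is contained in the range of a tuple
$\bar a$ from $M_1$ with $M_2\models\varphi_{\delta+1}[\bar a]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(A)$\Rightarrow$(B): Cover the given set by a small $A\pk M_1$. Then
$A\pk M_2$, so $A\in\cG_{\delta+1}(M_2)$ by Claim~\ref{easy}. Let $\bar a$
enumerate $A$.

(B)$\Rightarrow$(A): Let $\cD=\{A\in\cG_{\delta+1}(M_2)\mid A\subseteq M_1\}$.
By (B), $\cD$ is nonempty and $\subseteq$-directed, with union $M_1$. It is
$\pk$-directed by Claim~\ref{key}. Since $\cG_{\delta+1}(M_2)\neq\emptyset$, the
proof of Theorem~\ref{main} shows that $M_2$ is the $\pk$-directed union of
$\cG_\delta(M_2)$, a family that includes $\cD$. By Fact~\ref{directed}, $M_2$
is a $\pk$-upper bound of $\cD$ and $M_1$ is the least one.
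\end{proof}

\section{The least logic for a.e.c.'s}\label{sec:least}

Neither index of $\LL_{(2^\kappa)^+,\kappa^+}$ can be lowered for all classes.
For the second index this is easy. The small sets, in the empty vocabulary and
with equality as $\pk$, form an a.e.c.\ with LST number $\kappa$. But sets of
sizes $\kappa$ and $\kappa^+$ are $\LL_{\infty,\kappa}$-equivalent.

For the first index we use quantifier rank, counting each block of like
quantifiers once. If $\mu$ is regular, every sentence of $\LL_{\mu,\theta}$ has
rank less than $\mu$. So the case $\alpha=2^\kappa$ of the next theorem gives an
a.e.c.\ that has no axiomatizing sentence in $\LL_{\mu,\theta}$, for any regular
$\mu\le2^\kappa$ and any $\theta$. The trees in the proof are variants of the
back-and-forth trees of computable structure theory (see, e.g.,~\cite{HW}).

\begin{theorem}\label{optimal}
For every infinite $\kappa$ and every $\alpha<(2^\kappa)^+$, there is an a.e.c.\
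$\cK$ with $LST(\cK)+|\tau|=\kappa$ that is not the class of models of any
$\LL_{\infty,\infty}$-sentence of rank $\le\alpha$.
\end{theorem}

\begin{proof}
\emph{The class.} Let $\tau$ consist of a unary function $p$ (parent) and unary
predicates $Q_i$ for $i<\kappa$. Fix distinct sets $s_\beta\subseteq\kappa$ for
$\beta\le\alpha+1$. An element $x$ has \emph{label} $\beta$ if
$\{i\mid Q_i(x)\}=s_\beta$. A \emph{tree} is a $\tau$-structure in which:
\begin{itemize}
\item $p$ has a unique fixed point, the root, which every element reaches after
finitely many applications of $p$;
\item every element has a label, and each $y$ other than the root has a smaller
label than $p(y)$. We call such a $y$ a \emph{child} of $p(y)$.
\end{itemize}
By recursion on labels, each tree has a unique set of \emph{winning} nodes such
that a node is winning exactly when it has a child that is not. Let $\cK$ be the
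class of trees with winning root. Put $M\pk N$ if $M\subseteq N$ and each node
of $M$ is winning in $M$ exactly when it is winning in $N$.

Only the chain and LST axioms need comment. The union of a $\pk$-chain is a
tree, and the union of the winning sets satisfies the recursion there. So it is
the winning set of the union, and the chain axiom follows. For LST, close a
subset of $N$ (together with the root) under $p$ and under a choice of one
non-winning child for each winning node. By induction on labels, the resulting
$M$ satisfies $M\pk N$, and at most countably many nodes were added for each
original one.

\emph{The test models.} Let $\psi$ be a sentence of rank $\le\alpha$, and let
$\theta$ be an infinite cardinal bounding the number of its variables. For
$\gamma<\beta\le\alpha+1$, define trees $T_\beta$ and $T_{\beta,\gamma}$ by
recursion on $\beta$, starting from a single node $T_0$ with label $0$:
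\begin{itemize}
\item $T_\beta$ has a root with label $\beta$, to which are attached $\theta^+$
copies of $T_{\eta,\varepsilon}$ for each pair $\varepsilon<\eta<\beta$;
\item $T_{\beta,\gamma}$ is $T_\beta$ with a copy of $T_\gamma$ also attached to
the root.
\end{itemize}
By induction, $T_\beta\notin\cK$ and $T_{\beta,\gamma}\in\cK$.

Call a tree $N$ a \emph{$\gamma$-extension} of a tree $M$ if it is obtained from
$M$ by attaching one copy of $T_\gamma$ to a node $x$ whose subtree in $M$ is a
copy of some $T_\beta$ with $\beta>\gamma$. We prove the following by induction
on the subformulas $\chi$ of $\psi$, for all $\gamma,M,N$ at once:
\begin{quote}
if $N$ is a $\gamma$-extension of $M$, $\chi$ has rank $\le\gamma$ and $\bar a$
is from $M$, then $M\models\chi[\bar a]\iff N\models\chi[\bar a]$.
\end{quote}
Atomic formulas and connectives are immediate, and $\forall$ reduces to
$\exists$. So let $\chi$ be $\exists\bar y\,\chi'$, where $\chi'$ has rank
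$\varepsilon<\gamma$. A witness in $M$ is a witness in $N$ by the induction
hypothesis.

Suppose $N\models\chi'[\bar a,\bar b]$. Of the $\theta^+$ copies of
$T_{\gamma,\varepsilon}$ attached to $x$, at most $\theta$ meet $\bar a$; let
$S$ be one that does not. Define an embedding $f:N\to M$ as follows. It maps the
new copy of $T_\gamma$ onto the part $T_\gamma$ of
$S\cong T_{\gamma,\varepsilon}$. It maps the copies of $T_{\gamma,\varepsilon}$
at $x$ that miss $\bar a$ bijectively, by isomorphisms, onto those among them
other than $S$. Elsewhere it is the identity. Then $f$ fixes $\bar a$, and $M$
is an $\varepsilon$-extension of $f[N]$, at the root of $S$. Since
$f[N]\models\chi'[\bar a,f(\bar b)]$, the induction hypothesis gives
$M\models\chi'[\bar a,f(\bar b)]$. This completes the induction.

Finally, $T_{\alpha+1,\alpha}\in\cK$ is an $\alpha$-extension of
$T_{\alpha+1}\notin\cK$. The two trees agree on $\psi$, so $\psi$ does not
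axiomatize $\cK$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{HW} D.~R. Hirschfeldt and W.~M. White, \emph{Realizing levels of the
hyperarithmetic hierarchy as degree spectra of relations on computable
structures}, Notre Dame J. Formal Logic 43 (2002), 51--64.

\bibitem{KS} P. Komj\'ath and S. Shelah, \emph{A partition theorem for scattered
order types}, Combin. Probab. Comput. 12 (2003), 621--626.

\bibitem{Ku} D.~W. Kueker, \emph{Abstract elementary classes and infinitary
logics}, Ann. Pure Appl. Logic 156 (2008), 274--286.

\bibitem{Le} S. Leung, \emph{Axiomatizing AECs and applications}, Ann. Pure
Appl. Logic 174 (2023); arXiv:2108.09708.

\bibitem{Sc} D. Scott, \emph{Logic with denumerably long formulas and finite
strings of quantifiers}, in: The Theory of Models, North-Holland, 1965,
329--341.

\bibitem{Sh88} S. Shelah, \emph{Classification of nonelementary classes II.
Abstract elementary classes}, in: Classification Theory (Chicago, 1985), Lecture
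Notes in Math. 1292, Springer, 1987, 419--497.

\bibitem{SV} S. Shelah and A. Villaveces, \emph{Infinitary logics and abstract
elementary classes}, Proc. Amer. Math. Soc. 150 (2022), 371--380;
arXiv:2010.02145.

\end{thebibliography}

\end{document}
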